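\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sH{{\mathfrak H}}
\def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\cH{{\mathcal H}} \def\cK{{\mathcal K}} \def\cR{{\mathcal R}}
\def\RE{{\rm Re\,}} \def\ran{{\rm ran\,}} \def\dom{{\rm dom\,}}
\def\cran{{\rm \overline{ran}\,}} \def\diag{{\rm diag\,}}
\def\uphar{{\upharpoonright\,}}

\keywords{Passive system, Kalman--Yakubovich--Popov inequality,
Riccati equation, shorted operator, operator range}
\subjclass[2020]{Primary 47A48, 47A63, 47A64; Secondary 93B28}

\begin{document}
\title[The KYP inequality for passive systems]
{The Kalman--Yakubovich--Popov inequality for passive systems:
a short proof of Arlinski\u{\i}'s theorem}
\author{Claude}
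\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu.~Arlinski\u{\i} studied the Kalman--Yakubovich--Popov (KYP) inequality
for a contractive $2\times2$ operator matrix. He showed that its minimal
solution solves a Riccati equation and is the limit of an iteration, and
he gave uniqueness conditions in terms of Kre\u{\i}n shorted operators.
We prove these results, and the equivalent forms of the inequality, from
Douglas' lemma alone. The equivalent forms come from one change of
variable, the Riccati equation from an interchange of two suprema, and
uniqueness from one inclusion of operator ranges. No realization theory,
parametrization theorem, or limit theorem for shorted operators is used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider the recursion
\[
x_{k+1}=Ax_k+Bu_k,\qquad y_k=Cx_k+Du_k,\qquad k\ge0,
\]
whose states, inputs and outputs lie in complex Hilbert spaces $\sH$,
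$\sM$ and $\sN$. This system $\tau$ is \textit{passive} if
\[
T=\begin{pmatrix}A&B\\ C&D\end{pmatrix}:
\begin{pmatrix}\sH\\ \sM\end{pmatrix}\to
\begin{pmatrix}\sH\\ \sN\end{pmatrix}
\]
is a contraction, and \textit{observable} if
$\bigcap_{n\ge0}\ker(CA^n)=\{0\}$. For a nonnegative selfadjoint operator
$X$ in $\sH$ put
\begin{equation}\label{q}
q_X(x,u)=\|X^{1/2}(Ax+Bu)\|^2+\|Cx+Du\|^2-\|u\|^2.
\end{equation}
A possibly unbounded $X$ solves the \textit{generalized KYP inequality} if
$A\,\dom X^{1/2}$ and $\ran B$ are contained in $\dom X^{1/2}$ and
\begin{equation}\label{gkyp}
q_X(x,u)\le\|X^{1/2}x\|^2,\qquad x\in\dom X^{1/2},\ u\in\sM.
\end{equation}
For bounded $X$ this is the \textit{KYP inequality}
\begin{equation}\label{kyp}
T^*\begin{pmatrix}X&0\\0&I\end{pmatrix}T\le
\begin{pmatrix}X&0\\0&I\end{pmatrix}.
\end{equation}

Our notation is that of \cite{Arl}. For a contraction $K$ we write
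$D_K=(I-K^*K)^{1/2}$ and $\sD_K=\cran D_K$; recall that $KD_K=D_{K^*}K$.
The space $\sH$ is regarded as a subspace of both $\sH\oplus\sM$ and
$\sH\oplus\sN$, with orthogonal projections $P_\sH$ and $P'_\sH$, and
$P_\sM$, $P_\sN$ are the complementary projections. The symbol $R_\cK$
denotes the shorted operator (Section~\ref{S2}), and $X>0$ means that
$X\ge0$ and $\ker X=\{0\}$. For passive $\tau$ and $X\in[0,I]$ set
\begin{equation}\label{Phi}
\Phi(X)=I-\left(D_T^2+T^*(I-X)P'_\sH T\right)_\sH\uphar\sH .
\end{equation}
The \textit{Riccati equation} is $X=\Phi(X)$.

The following theorem collects the main results of Yu.~Arlinski\u{\i}
\cite[Theorems 6.1, 6.3, 7.10, 7.11, 8.1 and Corollaries 7.3, 7.5]{Arl}.

\begin{theorem}\label{main}
Let $\tau$ be a passive system.
\begin{enumerate}
\item An operator $X\in[0,I]$ solves \eqref{kyp} if and only if
$\Phi(X)\le X$. This inequality and the Riccati equation have the
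equivalent forms listed in Corollary~\ref{forms}.
\item The sequence $X^{(0)}=0$, $X^{(n+1)}=\Phi(X^{(n)})$ is nondecreasing
and converges strongly to a solution $X_0\in[0,I]$ of the Riccati equation.
The operator $X_0$ is the minimal solution of \eqref{gkyp}: every solution
$X$ satisfies
\[
(X_0x,x)\le\|X^{1/2}x\|^2,\qquad x\in\dom X^{1/2}.
\]
If $\tau$ is observable, then $X_0>0$.
\item If $I$ is the only solution of \eqref{kyp} with $0<X\le I$, then
$(D_T^2)_\sH=0$.
\item Suppose that $(D_T^2)_\sH=0$ and
\[
\ran\bigl((D^2_{P_\sN T})_\sH\bigr)^{1/2}\cap
\ran\bigl((D^2_{P_\sM T^*})_\sH\bigr)^{1/2}\subset
\ran\bigl((D^2_{T^*})_\sH\bigr)^{1/2}.
\]
Then $I$ is the unique solution in $[0,I]$ of both \eqref{kyp} and the
Riccati equation.
\item Suppose that $(D_T^2)_\sH=0$, $(D_{T^*}^2)_\sH=0$, and the
intersection in {\rm(4)} is $\{0\}$. Then $I$ is the unique solution of
\eqref{gkyp}.
\end{enumerate}
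\end{theorem}

Extremal solutions of \eqref{gkyp} for minimal systems were constructed by
D.Z.~Arov, M.A.~Kaashoek and D.R.~Pik \cite{AKP1}. J.A.~Ball,
G.J.~Groenewald and S.~ter~Horst \cite{BGH} obtained them from the
variational formulas of J.C.~Willems \cite{W}. In \cite{Arl} the Riccati
equation for $X_0$ is derived twice: from \cite{AKP1} and optimal
realizations, and from the iteration together with the continuity of
shorting along decreasing sequences \cite{AT}. A further proof, which
covers minimal systems that need not be passive, is given in
\cite[Section 4]{AKP2}; it rests on a functional model. The proofs of (1)
and (4) in \cite{Arl} depend on the parametrization of contractive block
matrices \cite{AG,DKW} and on the shorted operators computed from it. The
proof of (5) also shows that $\tau$ is minimal, in order to apply
\cite{AKP1}.

We replace these tools by three observations.
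\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item The quadratic form of $\Phi(X)$ is $\sup_uq_X(x,u)$. The equivalent
forms in (1) are different evaluations of this supremum.
\item Since $q_X$ increases with $X$, the Riccati equation for $X_0$ is the
identity $\sup_u\sup_n=\sup_n\sup_u$. The induction that proves minimality
applies to unbounded solutions as well, so \cite{AKP1} is not needed.
\item For a solution $X\in[0,I]$, the space $\cR=\ran(I-X)^{1/2}$ satisfies
$\cR\subset\ran D_T+T^*\cR$. Under the hypotheses of (4) this forces
$\cR=\{0\}$ in a few lines.
\end{enumerate}

The supremum in (i) is the one-step dynamic programming form of Willems'
available storage, and (ii) is the usual Kleene construction of a least
fixed point. The iteration, and the inductions for monotonicity, minimality
among contractions and injectivity, are those of \cite{Arl}. The range form
of the hypotheses of (4) and (5) is recorded in \cite[Remark 7.13]{Arl},
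and the passage to $X^{-1}$ used for (5) is taken from \cite{AKP1,Arl}. We
have not found the argument (iii) in the literature. It treats the
inequality directly, whereas \cite[Theorem 7.10]{Arl} is stated for the
equation.

\section{Shorted operators and operator ranges}\label{S2}
The facts in this section are classical, and all operators in it are
bounded. Douglas' lemma \cite{D} says that the following are equivalent:
$\ran E\subset\ran E_1$; $EE^*\le cE_1E_1^*$ for some $c>0$; $E=E_1K$ for a
bounded $K$ with $\ran K\subset\cran E_1^*$. Applying it to a row operator
$(E_1\ E_2)$ gives (cf.\ \cite{FW})
\begin{equation}\label{sum}
\ran(E_1E_1^*+E_2E_2^*)^{1/2}=\ran E_1+\ran E_2.
\end{equation}

Let $R\ge0$ act in $\cH$ and let $\cK$ be a closed subspace. The shorted
operator $R_\cK$ of M.G.~Kre\u{\i}n \cite{K} is the largest $Z$ with
$0\le Z\le R$ and $\ran Z\subset\cK$. It satisfies
\begin{equation}\label{short}
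(R_\cK f,f)=\inf_{g\perp\cK}\,(R(f+g),f+g),\qquad
\ran(R_\cK)^{1/2}=\cK\cap\ran R^{1/2}.
\end{equation}
Indeed, let $P$ be the projection onto
$(R^{1/2}\cK^\perp)^\perp=\{h:R^{1/2}h\in\cK\}$. The infimum equals
$\|PR^{1/2}f\|^2$ and dominates $(Zf,f)$ for every admissible $Z$. Hence
$R_\cK=R^{1/2}PR^{1/2}$, and $\ran(R_\cK)^{1/2}=\ran(R^{1/2}P)$ by Douglas'
lemma.

With $R^{-1/2}$ denoting the Moore--Penrose inverse of $R^{1/2}$, we also
have
\begin{equation}\label{leg}
\sup_h\{2\RE(g,h)-(Rh,h)\}=
\begin{cases}\|R^{-1/2}g\|^2,&g\in\ran R^{1/2},\\
+\infty,&\text{otherwise.}\end{cases}
\end{equation}
For if $g=R^{1/2}f$ with $f\in\cran R$, the expression in braces is
$\|f\|^2-\|f-R^{1/2}h\|^2$. If the supremum is $c<\infty$, scaling $h$
gives $|(g,h)|^2\le c(Rh,h)$, so $g\in\ran R^{1/2}$ by Douglas' lemma. When
$\ran E\subset\ran R^{1/2}$, the operator $R^{-1/2}E$ is bounded, and
$E^*R^{-1}E$ stands for $(R^{-1/2}E)^*(R^{-1/2}E)$.

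\section{Equivalent forms of the KYP inequality and Riccati equation}
From now on $T$ is a contraction.

\begin{proposition}\label{bell}
For $X\in[0,I]$,
\begin{equation}\label{sup}
(\Phi(X)x,x)=\sup_{u\in\sM}q_X(x,u),\qquad x\in\sH.
\end{equation}
The map $\Phi$ sends $[0,I]$ to itself and preserves order, and $X$ solves
\eqref{kyp} if and only if $\Phi(X)\le X$.
\end{proposition}
\begin{proof}
The quadratic form of $D_T^2+T^*(I-X)P'_\sH T$ at $x\oplus u$ is
$\|x\|^2-q_X(x,u)$, so \eqref{sup} follows from \eqref{short}. We have
$\Phi(X)\le I$ by \eqref{Phi}, and $\Phi(X)\ge0$ because $q_X(x,0)\ge0$.
The other assertions are immediate from \eqref{q}, \eqref{gkyp} and
\eqref{sup}.
\end{proof}

The rest of this section computes $\Phi$ explicitly and is not used later.
Since $B^*B\le D_D^2$ and $CC^*\le D_{D^*}^2$, Douglas' lemma gives unique
bounded operators $F:\sD_D\to\sH$ and $G:\sH\to\sD_{D^*}$ with $B=FD_D$ and
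$C=D_{D^*}G$. Put
\[
S=A+FD^*G,\qquad
Q=\begin{pmatrix}S&F\\G&0\end{pmatrix}:
\begin{pmatrix}\sH\\ \sD_D\end{pmatrix}\to
\begin{pmatrix}\sH\\ \sD_{D^*}\end{pmatrix}.
\]
In \cite{Arl} the operator $S$ appears in the factored form $D_{F^*}LD_G$,
which we do not need. Let $q^Q_X$ and $\Phi_Q$ be defined by \eqref{q} and
\eqref{Phi} with $Q$ in place of $T$.

\begin{theorem}\label{expl}
The operator $Q$ is a contraction. For $X\in[0,I]$, with
$\beta=B^*XA+D^*C$ and $\delta=I-B^*XB-D^*D$,
\begin{align}
\Phi(X)&=A^*XA+C^*C+\beta^*\delta^{-1}\beta\label{f1}\\
&=\Phi_Q(X)\label{f2}\\
&=G^*G+S^*XS+S^*XF(I-F^*XF)^{-1}F^*XS\label{f3}\\
&=G^*G+S^*X^{1/2}(I-X^{1/2}FF^*X^{1/2})^{-1}X^{1/2}S.\label{f4}
\end{align}
The range inclusions needed to define these expressions always hold.
\end{theorem}
\begin{proof}
We have $\delta\ge0$ and
\[
q_X(x,u)=((A^*XA+C^*C)x,x)+2\RE(\beta x,u)-(\delta u,u).
\]
The supremum over $u$ is finite, so \eqref{leg} gives
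$\ran\beta\subset\ran\delta^{1/2}$ and \eqref{f1}.

Substitute $w=D_Du-D^*Gx$. For fixed $x$, these vectors fill a dense subset
of $\sD_D$. Moreover,
\[
Ax+Bu=Sx+Fw,\qquad \|Cx+Du\|^2+\|w\|^2=\|Gx\|^2+\|u\|^2;
\]
in the second identity the cross terms cancel because $DD_D=D_{D^*}D$ (this
is the Julia--Halmos rotation). Thus $q_X(x,u)=q^Q_X(x,w)$. For $X=I$ this
shows that $Q$ is a contraction, and taking suprema gives \eqref{f2}.
Formula \eqref{f3} is \eqref{f1} for $Q$.

Finally, let $a=X^{1/2}Sx$ and $K=X^{1/2}F$, so that $\|K\|\le1$. As in de
Branges' complementation formula \cite{BR}, write
$\|a+Kw\|^2=\sup_h\{2\RE(a+Kw,h)-\|h\|^2\}$ and maximize over $w$ first:
\begin{equation}\label{dual}
\begin{split}
(\Phi(X)x,x)-\|Gx\|^2&=\sup_w\{\|a+Kw\|^2-\|w\|^2\}\\
&=\sup_h\{2\RE(a,h)-((I-KK^*)h,h)\}.
\end{split}
\end{equation}
Now \eqref{leg} gives \eqref{f4}.
\end{proof}

\begin{corollary}\label{forms}
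For $X\in[0,I]$, each of the following is equivalent to \eqref{kyp}:
\begin{enumerate}
\def\labelenumi{\rm(\alph{enumi})}
\item the KYP inequality for $Q$;
\item $X$ dominates any one of the expressions \eqref{Phi},
\eqref{f1}--\eqref{f4};
\item $\begin{pmatrix}X-G^*G&S^*X^{1/2}\\
X^{1/2}S&I-X^{1/2}FF^*X^{1/2}\end{pmatrix}\ge0$.
\end{enumerate}
The Riccati equation is equivalent to equality in any one of the
inequalities {\rm(b)}, and also to
$\inf_u\{(Xx,x)-q_X(x,u)\}=0$ for all $x\in\sH$.
\end{corollary}
\begin{proof}
Evaluate the form of the matrix in (c) at $x\oplus(-h)$. By \eqref{dual},
its infimum over $h$ is $((X-\Phi(X))x,x)$. Everything else follows from
Proposition~\ref{bell} and Theorem~\ref{expl}.
\end{proof}

This proves Theorem~\ref{main}(1).

\section{Approximation of the minimal solution}
\begin{proof}[Proof of Theorem~\ref{main}{\rm(2)}]
Since $X^{(0)}\le X^{(1)}$ and $\Phi$ preserves order, the sequence
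increases in $[0,I]$. It therefore has a strong limit $X_0$, and
$q_{X_0}=\sup_nq_{X^{(n)}}$ pointwise. By \eqref{sup},
\[
(\Phi(X_0)x,x)=\sup_n\sup_uq_{X^{(n)}}(x,u)
=\sup_n(X^{(n+1)}x,x)=(X_0x,x).
\]
So $X_0$ solves the Riccati equation, and hence \eqref{kyp}.

Let $X$ solve \eqref{gkyp}, and suppose that
$(X^{(n)}x,x)\le\|X^{1/2}x\|^2$ on $\dom X^{1/2}$, which is true for $n=0$.
For $x\in\dom X^{1/2}$ and $u\in\sM$, the vector $Ax+Bu$ lies in
$\dom X^{1/2}$, so
\[
q_{X^{(n)}}(x,u)\le q_X(x,u)\le\|X^{1/2}x\|^2.
\]
The supremum over $u$ gives the same bound for $X^{(n+1)}$, and the bound
passes to $X_0$.

If $X_0x=0$, then $q_{X_0}(x,0)\le0$, that is, $Cx=0$ and $X_0Ax=0$.
Repeating this gives $CA^nx=0$ for all $n$, so $x=0$ when $\tau$ is
observable.
\end{proof}

\section{Uniqueness of solutions}
\begin{proof}[Proof of Theorem~\ref{main}{\rm(3)}]
The operator $X=\frac12(I+\Phi(I))$ satisfies $\frac12I\le X\le I$ and
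$\Phi(X)\le\Phi(I)\le X$. Uniqueness forces $\Phi(I)=I$, that is,
$(D_T^2)_\sH=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(4)}]
We have $D^2_{P_\sN T}=D_T^2+T^*P'_\sH T$ and
$D^2_{P_\sM T^*}=D_{T^*}^2+TP_\sH T^*$. By \eqref{sum} and \eqref{short},
the hypotheses therefore say:
\begin{enumerate}
\def\labelenumi{\rm(\alph{enumi})}
\item $\sH\cap\ran D_T=\{0\}$;
\item a vector of $\sH$ that lies in both $\ran D_T+T^*\sH$ and
$\ran D_{T^*}+T\sH$ lies in $\ran D_{T^*}$.
\end{enumerate}
Let $X\in[0,I]$ solve \eqref{kyp}, that is,
\[
(I-X)P_\sH\le D_T^2+T^*(I-X)P'_\sH T,
\]
and put $\cR=\ran(I-X)^{1/2}\subset\sH$. By Douglas' lemma and \eqref{sum},
\begin{equation}\label{key}
\cR\subset\ran D_T+T^*\cR.
\end{equation}
Given $y\in\cR$, write $y=D_Ta+T^*z$ with $z\in\cR$. Applying $T$ gives
\[
z=D_{T^*}(D_{T^*}z-Ta)+Ty\in\ran D_{T^*}+T\sH.
\]
Also $z\in\ran D_T+T^*\sH$, by \eqref{key}. By (b), $z=D_{T^*}b$ for some
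$b$. Then $y=D_T(a+T^*b)$, and $y=0$ by (a). Hence $\cR=\{0\}$ and $X=I$.

Every solution of the Riccati equation solves \eqref{kyp}, and $\Phi(I)=I$
because $(D_T^2)_\sH=0$. This gives the assertion about the equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(5)}]
Both $T$ and $T^*$ satisfy the hypotheses of (4); in particular, $X_0=I$.
Let $X$ solve \eqref{gkyp}. By (2), $\|X^{1/2}x\|\ge\|x\|$ on
$\dom X^{1/2}$, so $Z=X^{-1}$ is bounded, $Z\in[0,I]$, and
$\ran Z^{1/2}=\dom X^{1/2}$. Inequality \eqref{gkyp} then says that
\[
K=\diag(X^{1/2},I)\,T\,\diag(Z^{1/2},I)
\]
is an everywhere defined contraction. Since
$T\,\diag(Z^{1/2},I)=\diag(Z^{1/2},I)\,K$, we obtain
\[
T\,\diag(Z,I)\,T^*=\diag(Z^{1/2},I)\,KK^*\,\diag(Z^{1/2},I)\le\diag(Z,I).
\]
This is the KYP inequality for $T^*$. By (4), $Z=I$, and so $X=I$.
\end{proof}

\end{document}
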